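\documentclass[11pt]{article}
\usepackage[width=15cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\JJ}{\mathbb J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\delbar}{\overline\partial}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{Generalized K\"ahler deformations from a quadratic recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gualtieri's unobstructedness theorem for compact
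generalized K\"ahler manifolds, in which one holomorphic Poisson structure is
held fixed and the other moves in the direction prescribed by a real closed
$(1,1)$-form. The deformation comes from a quadratic recursion for a closed
2-form. Its solvability is read off from one block of a $2\times2$ matrix, its
convergence follows from one estimate, and the deformed metric is an explicit
affine function of the solution.
\end{abstract}

\tableofcontents

\section{Introduction}

A generalized K\"ahler manifold~\cite{GHR,GKG} carries a metric $g$ which is
Hermitian for two complex structures $I_+$ and $I_-$. Hitchin~\cite{Hinst} found
that their commutator determines a holomorphic Poisson tensor $\sigma_\pm$ for
each of them. These tensors have since been a principal source of examples,
through the flow constructions of Hitchin and Gualtieri~\cite{HdP,Branes} and
through Goto's stability theorems~\cite{Goto1,Goto2} (see also~\cite{Cav}).

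Goto's work led Hitchin~\cite{Hdef} to prove that, on a compact holomorphic
Poisson manifold satisfying the $\partial\delbar$-lemma, the contraction
$\sigma(\omega)$ with a closed $(1,1)$-form is tangent to a deformation of the
complex structure. Gualtieri~\cite{Ham} then proved the generalized K\"ahler
counterpart. If $H^2(M,\RR)\to H^2(M,\OO)$ is onto for $I_+$ and $\omega$ is
real, then the whole generalized K\"ahler structure deforms, with
$(I_-,\sigma_-)$ fixed and $I_+$ moving in the direction $[\sigma_+(\omega)]$.
His proof describes generalized K\"ahler structures by sums of Dirac structures,
and transports Maurer--Cartan elements between differential graded Lie algebras
using the formality of the Koszul bracket~\cite{FM,GMS}. Convergence of the
resulting series is referred to standard elliptic estimates. The construction
has recently been applied to metrics of constant scalar curvature in~\cite{APS}.

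Our aim is to prove Gualtieri's theorem, under the same hypotheses, without
Dirac sums, differential graded Lie algebras or formality, and with the
convergence argument included. We solve the equation
\[
FI+I^*F=FQF,\qquad Q=\mathrm{Im}(4\sigma),
\]
directly for a real closed 2-form $F$. The difference between its two sides is a
block of a generalized complex structure, and this structure is integrable
\emph{whether or not $F$ is a solution}. The error therefore always satisfies
two linear identities, and they are exactly what is needed to remove its leading
term.

Several ingredients come from earlier work. The quadratic equation and its
matrix interpretation are in~\cite[\S5]{Branes}, where the equation is traced to
Kapustin~\cite{Kap}. The identities among the blocks of a generalized complex
structure were studied in general by Crainic~\cite{Cr}. From~\cite{Ham} we keep
the ansatz $(e^{iF}L_1,e^{-iF}L_2)$ and the Hodge-theoretic choice of a closed
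form at each order. Our formulas for the deformed metric are the finite form of
the first variations computed by Gibson and Streets~\cite[Proposition~3.6]{GS},
and the use of majorants goes back to~\cite{KNS}. The simplification lies in
Lemma~\ref{error}, which replaces the deformation theory, and in the pointwise
proof of Theorem~\ref{lift}, which replaces the calculus of Dirac sums.

Section~\ref{notation} fixes conventions and states the geometric facts that we
quote. In Section~\ref{gauge} we obtain the two identities for the error. In
Section~\ref{lifting} we show how a solution $F$ deforms a generalized K\"ahler
structure, and in Section~\ref{solving} we construct $F$ (Theorem~\ref{exist}).
Section~\ref{main} combines these to give the unobstructedness theorem
(Theorem~\ref{unobs}) and its companion for K\"ahler manifolds
(Corollary~\ref{kahler}).

\section{Notation and standard facts}\label{notation}

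Let $T$ be the tangent bundle of $M$. We regard 2-forms and metrics as maps
$T\to T^*$, by $FX=F(X,\cdot)$, and bivectors as maps $T^*\to T$. A star denotes
the transpose. Given a real closed 3-form $H$, the bundle $T\oplus T^*$ has the
pairing and bracket
\[
\IP{X+\xi,Y+\eta}=\tfrac12(\xi(Y)+\eta(X)),\qquad
[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-i_Yd\xi+i_Yi_XH.
\]
A (complex) \emph{Dirac structure} is an involutive maximal isotropic subbundle
of its complexification. A \emph{generalized complex structure} is a real
endomorphism $\JJ$ with $\JJ^2=-1$ whose $+i$-eigenbundle is Dirac. For a closed
complex 2-form $\beta$, the map $e^\beta(X+\xi)=X+\xi+\beta X$ preserves the
pairing and the bracket, so it takes Dirac structures to Dirac structures.

We use two standard dictionaries. The first (\cite[\S4.2]{Branes},
\cite[Theorem~2.7]{LSX}) says that
\begin{equation}\label{J}
\JJ=\mat{-I&-Q\\0&I^*}
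\end{equation}
is a generalized complex structure for $H=0$ if and only if $I$ is an integrable
complex structure and $\sigma=\frac14(IQ+iQ)$ is a holomorphic Poisson tensor
for $I$. In this case $IQ=QI^*$, the maps $\sigma$ and $\frac i2Q$ agree on
$(1,0)$-forms, and the $+i$-eigenbundle of $\JJ$ is
\[
L_\sigma=\{X+\sigma\zeta+\zeta\ :\ X\in T_{0,1},\ \zeta\in T^*_{1,0}\}.
\]

The second~\cite{GKG} concerns \emph{generalized K\"ahler structures}, that is,
commuting pairs $(\JJ_1,\JJ_2)$ of generalized complex structures with
$\IP{-\JJ_1\JJ_2\,\cdot,\cdot}$ positive-definite. Given a Riemannian metric
$g$, a real 2-form $b$ and almost complex structures $I_\pm$, put
\[
v_\pm(X)=X+(b\pm g)X,\qquad \ell_\pm=v_\pm\big(T_{0,1}(I_\pm)\big).
\]
Simultaneous diagonalization identifies generalized K\"ahler structures with the
quadruples $(g,b,I_+,I_-)$ for which
\begin{equation}\label{L12}
L_1=\ell_+\oplus\ell_-,\qquad L_2=\ell_+\oplus\ol\ell_-
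\end{equation}
are Dirac. These are then the $+i$-eigenbundles of $\JJ_1$ and $\JJ_2$, and
isotropy gives $I_\pm^*g=-gI_\pm$. By counting ranks, a quadruple is generalized
K\"ahler as soon as each sum in~\eqref{L12} is \emph{contained} in a Dirac
structure. The underlying holomorphic Poisson structures $(I_\pm,\sigma_\pm)$
of~\cite{Hinst}, normalized as in~\cite{Ham}, are
\begin{equation}\label{Q}
\sigma_\pm=\tfrac14(I_\pm Q+iQ),\qquad Q=\tfrac12[I_-,I_+]g^{-1}.
\end{equation}

Finally, the Kodaira--Spencer class of a family $I_t$ of complex structures is
represented by the map $\frac i2\dot I_t:T_{0,1}(I_t)\to T_{1,0}(I_t)$. For a
$(1,1)$-form $\omega$, the contraction $\sigma(\omega)\in\Omega^{0,1}(T_{1,0})$
is $X\mapsto\sigma(\omega(\cdot,X))=-\sigma\omega X$.

\section{Real gauge transformations of Poisson structures}\label{gauge}

Let $(I,\sigma)$ be a holomorphic Poisson structure, with $\JJ$ as
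in~\eqref{J}. For \emph{any} real closed 2-form $F$, conjugation gives a
generalized complex structure
\begin{equation}\label{JF}
\JJ_F=e^F\JJ e^{-F}=\mat{-I_F&-Q\\-E(F)&I_F^*},
\end{equation}
where
\[
I_F=I-QF,\qquad E(F)=FI_F+I^*F=FI+I^*F-FQF.
\]
If the 2-form $E(F)$ vanishes, then $\JJ_F$ again has the shape~\eqref{J}. Hence
$I_F$ is a complex structure, $\sigma_F=\frac14(I_FQ+iQ)$ is a holomorphic
Poisson tensor for it, and $L_{\sigma_F}=e^FL_\sigma$. If $E(F)$ vanishes only to
some order, then~\eqref{JF} constrains its leading term.

\begin{lemma}\label{error}
Let $F$ be a polynomial in $t\in\RR$ whose coefficients are real closed 2-forms.
Suppose that $F(0)=0$ and $E(F)=t^nR+O(t^{n+1})$. Then, with types taken relative
to $I$,
\begin{equation}\label{cocycle}
R^{1,1}=0\qquad\text{and}\qquad\delbar R^{0,2}=0.
\end{equation}
\end{lemma}

\begin{proof}
Write $E=E(F)$. The lower left block of $\JJ_F^2=-1$ reads $EI_F=I_F^*E$. Its
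coefficient of $t^n$ is $RI=I^*R$, which says that $R^{1,1}=0$.

For a vector field $X$ of type $(0,1)$, the section
\[
s_X=\tfrac12(1-i\JJ_F)X=X_t+\tfrac i2EX,\qquad X_t=X-\tfrac i2QFX=X+O(t),
\]
lies in the $+i$-eigenbundle of $\JJ_F$. This bundle is Dirac, so
$\IP{[s_X,s_Y],s_Z}=0$ for any three such fields. Explicitly,
\[
\big(\Lie_{X_t}(EY)-i_{Y_t}d(EX)\big)(Z_t)+E(Z,[X_t,Y_t])=0.
\]
Taking the coefficient of $t^n$ and using
$\Lie_Xi_Y-i_Ydi_X=i_{[X,Y]}+i_Yi_Xd$, we obtain
\[
0=(\Lie_Xi_YR-i_Ydi_XR)(Z)+R(Z,[X,Y])=dR(X,Y,Z).
\]
Thus $\delbar R^{0,2}=(dR)^{0,3}=0$.
\end{proof}

\section{Lifting to generalized K\"ahler structures}\label{lifting}

A solution of $E(F)=0$ for $(I_+,\sigma_+)$ deforms the generalized K\"ahler
structure by formulas which are affine in $F$. The 3-form $H$ is arbitrary here.

\begin{theorem}\label{lift}
Let $(g,b,I_+,I_-)$ be generalized K\"ahler, and let $F$ be a real closed 2-form
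with $FI_++I_+^*F=FQF$. Put
\begin{equation}\label{new}
g'=g+\tfrac12(FI_--I_-^*F),\qquad b'=b-\tfrac12(FI_-+I_-^*F),\qquad
I_+'=I_+-QF.
\end{equation}
If $g'$ is positive-definite, then $(g',b',I_+',I_-)$ is generalized K\"ahler,
with Dirac structures $(e^{iF}L_1,e^{-iF}L_2)$ and with the same tensor $Q$. In
particular $(I_-,\sigma_-)$ is unchanged, and $L_{\sigma_+}$ is replaced by
$e^FL_{\sigma_+}$.
\end{theorem}

\begin{proof}
By Section~\ref{gauge}, $I_+'$ is a complex structure. The new quadruple has
\[
v_-'(X)=v_-(X)-FI_-X,\qquad v_+'(X)=v_+(X)-I_-^*FX.
\]
The first formula gives $\ell_-'=e^{iF}\ell_-\subset e^{iF}L_1$, and therefore
$\ol{\ell_-'}=e^{-iF}\ol\ell_-\subset e^{-iF}L_2$.

We claim that $\ell_+'$ lies in both $e^{iF}L_1$ and $e^{-iF}L_2$. Let
$I_+'X=-iX$, and define $W$ by $FX=2gW$. Applying $FI_+'+I_+^*F=0$ to $X$ gives
$I_+W=-iW$. Consequently
\[
(I_++i)X=QFX=[I_-,I_+]W=-(I_++i)I_-W.
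\]
So both $W$ and $X+I_-W$ lie in $T_{0,1}(I_+)$. Since $2g=v_+-v_-$, we have
\begin{align*}
e^{\mp iF}v_+'(X)&=v_+(X)+2g(I_-\mp i)W\\
&=v_+(X+I_-W\mp iW)-v_-\big((I_-\mp i)W\big).
\end{align*}
The first term on the last line is in $\ell_+$. The second is in $\ell_-$ for
the upper sign and in $\ol\ell_-$ for the lower sign. This proves the claim, and
so the new quadruple is generalized K\"ahler with the stated Dirac structures.
Finally, $QI_-^*=I_-Q$ gives
\[
2Qg'=[I_-,I_+]+QFI_--I_-QF=[I_-,I_+'],
\]
which by~\eqref{Q} says that $Q$ is unchanged.
\end{proof}

\begin{remark}
This also determines how far a deformation extends. The real Poisson structures
of $\JJ_1$ and $\JJ_2$, namely their blocks $T^*\to T$, are
$\pi_1=\frac12(I_--I_+)g^{-1}$ and $\pi_2=-\frac12(I_-+I_+)g^{-1}$. Expanding,
and using $2\pi_2g\pi_1=Q$, we find
\[
(1-F\pi_2)\,g\,(1+\pi_1F)=g'+\tfrac12(FI_++I_+^*F-FQF)=g'.
\]
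Along a continuous family of solutions starting at $F=0$, the metric therefore
stays positive until $1+F\pi_1$ or $1-F\pi_2$ ceases to be invertible. This
recovers~\cite[Theorem~4.8]{Ham}. (The second operator is printed there as
$1+F\pi_2$; the minus sign arises because $L_2$ is transformed by $-iF$.)
\end{remark}

\section{Solving the quadratic equation}\label{solving}

Besides the Hodge decomposition for $\delbar$, we use the following textbook
facts about a compact manifold (\cite[Chapter~IV]{Wells}, \cite[\S18.1]{Hor}).
The Green operator of the $\delbar$-Laplacian is pseudodifferential of order
$-2$. An operator of order zero is bounded on every Sobolev space, and its
commutator with a Lie derivative again has order zero, because a Lie derivative
has scalar principal symbol.

\begin{theorem}\label{exist}
Let $(M,I,\sigma)$ be a compact holomorphic Poisson manifold such that
$H^2(M,\RR)\to H^2(M,\OO)$ is onto, and let $\omega$ be a real closed
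$(1,1)$-form. Then there is a series
\[
F(t)=t\omega+t^2F_2+t^3F_3+\cdots
\]
of real closed 2-forms which, on an interval around $t=0$, converges in the
$C^\infty$ topology and satisfies $E(F(t))=0$.
\end{theorem}

\begin{proof}
\emph{The linear equation.} Fix a Hermitian metric, and let $\Pi$ and $G$ be the
harmonic projection and Green operator of the $\delbar$-Laplacian. By
hypothesis, for each harmonic $(0,2)$-form $h$ some real closed 2-form has
$(0,2)$ part $h+\delbar\eta$, with $\eta\in\Omega^{0,1}$. Subtracting
$d(\eta+\ol\eta)$, we obtain a real closed form $\lambda(h)$ with $(0,2)$ part
exactly $h$. Making these choices on a real basis, we may take $\lambda$ to be
$\RR$-linear. For a real 2-form $R$, define
\[
KR=\lambda(\Pi a)+d(\gamma+\ol\gamma),\qquad\text{where}\quad
a=\tfrac i2R^{0,2},\quad\gamma=\delbar^*Ga.
\]
The operator $K$ has order zero and takes values in real closed forms. If $R$
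satisfies~\eqref{cocycle}, then $(KR)^{0,2}=\Pi a+\delbar\,\delbar^*Ga=a$. Since
$uI+I^*u=2i(u^{2,0}-u^{0,2})$ for every 2-form $u$, it follows that
\begin{equation}\label{inverse}
(KR)I+I^*(KR)=R\qquad\text{whenever $R$ satisfies \eqref{cocycle}.}
\end{equation}

\emph{The recursion.} Define real closed 2-forms by
\begin{equation}\label{rec}
F_1=\omega,\qquad F_n=KR_n,\qquad R_n=\sum_{j=1}^{n-1}F_jQF_{n-j}\qquad(n\ge2),
\end{equation}
and put $F_{\le n}=tF_1+\dots+t^nF_n$. We claim that $E(F_{\le n})=O(t^{n+1})$.
For $n=1$ this holds because $\omega$ has type $(1,1)$. If it holds for $n-1$,
then $E(F_{\le n-1})=-t^nR_n+O(t^{n+1})$, so $R_n$ satisfies~\eqref{cocycle} by
Lemma~\ref{error}. Then $F_nI+I^*F_n=R_n$ by~\eqref{inverse}, which proves the
claim for $n$.

\emph{Convergence.} Put $B(u,v)=\frac12K(uQv+vQu)$, so that
$F_n=\sum_jB(F_j,F_{n-j})$. Let $\|\cdot\|_0$ be a Sobolev norm of integer order
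greater than $\frac12\dim_\RR M$. Multiplication is continuous in this norm, so
$\|B(u,v)\|_0\le C\|u\|_0\|v\|_0$ for some $C$. Choose finitely many vector
fields spanning $T$, and let $\|u\|_k$ be the maximum of $\|Du\|_0$ over all
products $D$ of at most $k$ Lie derivatives along them. These norms define the
$C^\infty$ topology.

If $D$ is a product of $j\ge1$ such derivatives, the Leibniz rule expresses
\[
DB(u,v)-B(Du,v)-B(u,Dv)
\]
as a finite sum of terms $B'(D'u,D''v)$. Here $D'$ and $D''$ each have fewer
than $j$ factors, and $B'$ is defined like $B$, using an iterated commutator of
$K$ with Lie derivatives and an iterated Lie derivative of $Q$. Each $B'$ is
bounded for $\|\cdot\|_0$. Hence, for $k\ge1$,
\begin{equation}\label{est}
\|B(u,v)\|_k\le C\big(\|u\|_k\|v\|_0+\|u\|_0\|v\|_k\big)
+C_k\|u\|_{k-1}\|v\|_{k-1},
\end{equation}
where the first constant is the same $C$ for every $k$.

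Choose $r>0$ with $\theta=4Cr\|\omega\|_0<1$, and let
$S_k(N)=\sum_{n\le N}r^n\|F_n\|_k$. The recursion gives
$S_0(N+1)\le r\|\omega\|_0+CS_0(N)^2$, so by induction
$S_0(N)\le2r\|\omega\|_0$ for all $N$. For $k\ge1$, the recursion
and~\eqref{est} then give
\[
S_k(N)\le r\|\omega\|_k+\theta S_k(N)+C_kS_{k-1}(N)^2.
\]
Since $\theta<1$, induction on $k$ bounds each $S_k(N)$ independently of $N$.
The series thus converges absolutely in every norm for $|t|\le r$, and its sum
satisfies $E(F(t))=0$ because every coefficient of $E(F(t))$ vanishes.
\end{proof}

\begin{corollary}\label{KS}
The tensors $I_t=I-QF(t)$ and $\sigma_t=\frac14(I_tQ+iQ)$ form an analytic family
of holomorphic Poisson structures, with $L_{\sigma_t}=e^{F(t)}L_\sigma$. At each
time $t$, both $\dot F$ and $\dot\sigma_t$ have type $(1,1)$ for $I_t$, and the
Kodaira--Spencer class is $[\sigma_t(\dot F)]$. At $t=0$ this class is
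$[\sigma(\omega)]$.
\end{corollary}

\begin{proof}
The first assertion follows from~\eqref{JF}. Differentiating $E(F(t))=0$ gives
$\dot FI_t+I_t^*\dot F=0$. So $\dot F$ has type $(1,1)$, and hence so does
$\dot\sigma_t=-\frac14Q\dot FQ$. For $X\in T_{0,1}(I_t)$ the form $\dot FX$ has
type $(1,0)$, and therefore
$\frac i2\dot I_tX=-\frac i2Q\dot FX=-\sigma_t\dot FX$.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item For $Y\in T_{0,1}(I_t)\subset e^FL_\sigma$ we have $Y-FY\in L_\sigma$,
that is,
\begin{equation}\label{types}
FY\in T^*_{1,0}(I),\qquad(1+\sigma F)Y\in T_{0,1}(I).
\end{equation}
For small $t$ it follows that $(1+F\sigma)^{-1}F=F(1+\sigma F)^{-1}$ maps
$T_{0,1}(I)$ into $T^*_{1,0}(I)$, and so has no $(0,2)$ part. This is the form
in which the result is stated in~\cite[Theorem~7.1]{Ham}.

\item The tensor $\sigma_t$ is the $(2,0)$ part, for $I_t$, of
$\frac i2Q=\sigma-\ol\sigma$. This is forced, since real gauge transformations
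preserve $Q$. In~\cite[Theorem~7.1]{Ham} it is described as the $(2,0)$ part of
$\sigma$ alone, which in general holds only to first order. Indeed, the $(2,0)$
part of $\ol\sigma$ is $-\frac14QF\ol\sigma FQ=O(t^2)$, and this is nonzero when
$Q$ and $F$ are invertible. The results below are unaffected.
\end{enumerate}
\end{remarks}

\section{Unobstructedness for generalized K\"ahler structures}\label{main}

We can now prove Gualtieri's theorem~\cite[Corollary~7.2]{Ham}.

\begin{theorem}\label{unobs}
Let $(\JJ_1,\JJ_2)$ be a generalized K\"ahler structure on a compact manifold
$M$, for any closed 3-form $H$. Suppose that $H^2(M,\RR)\to H^2(M,\OO)$ is onto
for $I_+$, and let $\omega$ be a real closed form of type $(1,1)$ for $I_+$.
Then $(\JJ_1,\JJ_2)$ extends to an analytic family of generalized K\"ahler
structures, defined for $t$ near $0\in\RR$, along which $(I_-,\sigma_-)$ is
constant and $(I_+,\sigma_+)$ varies with Kodaira--Spencer class
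$[\sigma_+(\omega)]$ at $t=0$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{exist} to $(I_+,\sigma_+)$ and $\omega$, and substitute $F(t)$
into~\eqref{new}. As $M$ is compact and $F(0)=0$, the tensor $g'$ is
positive-definite for small $t$. Theorem~\ref{lift} gives the family, and
Corollary~\ref{KS} gives its Kodaira--Spencer class.
\end{proof}

\begin{remark}
The reality of $\omega$ is assumed in~\cite[Theorem~7.1]{Ham} and is implicit in
the corollary drawn from it. It cannot be dropped. Suppose that $Q$ is
invertible and fixed. Then $-Q^{-1}I_+$ is the real part of the holomorphic
symplectic form, so $\dot I_+=-Q\alpha$ with $\alpha$ real and closed, and
$I_+^2=-1$ forces $\alpha$ to have type $(1,1)$. On a compact hyperk\"ahler
manifold with anticommuting $I_\pm$, only real classes in $H^{1,1}$ can therefore
occur.
\end{remark}

The same series gives the existence result~\cite[Corollary~7.3]{Ham}, which goes
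back to Goto~\cite{Goto1,Goto2}. The passage from $F$ to the metric follows
\cite{Branes,Ham}.

\begin{corollary}\label{kahler}
Let $(M,I,\sigma)$ be a compact holomorphic Poisson manifold with a K\"ahler
form $\omega$. The K\"ahler structure extends to an analytic family of
generalized K\"ahler structures, for $t$ near $0\in\RR$, with
$(I_+,\sigma_+)=(I,t\sigma)$ and $(I_-,\sigma_-)=(I_t,t\sigma_t)$. Here
$(I_t,\sigma_t)$ is a deformation of $(I,\sigma)$ with Kodaira--Spencer class
$[\sigma(\omega)]$.
\end{corollary}

\begin{proof}
The Hodge decomposition shows that Theorem~\ref{exist} applies. Take
$(I_t,\sigma_t)$ from Corollary~\ref{KS}, and put $\omega_t=F(t)/t$, with
$\omega_0=\omega$. The equation $E(F)=0$ says that
$\omega_tI_t=-I^*\omega_t=(\omega_tI)^*$. Hence
\[
g=-\tfrac12\omega_t(I+I_t),\qquad b=\tfrac12\omega_t(I_t-I)
\]
are symmetric and skew respectively. At $t=0$ we have $b=0$ and $g$ is the
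K\"ahler metric, so $g$ is positive-definite for small $t$. For the quadruple
$(g,b,I,I_t)$,
\[
\ell_+=e^{i\omega_t}T_{0,1}(I),\qquad\ell_-=e^{-i\omega_t}T_{0,1}(I_t).
\]
Thus $\ell_+\oplus\ol\ell_-$ lies in the Dirac structure
$e^{i\omega_t}(T\otimes\CC)$. For $Y\in T_{0,1}(I_t)$, the form
$\zeta=-2i\omega_tY$ has type $(1,0)$ for $I$, and
$Y-\frac{t}{2i}\sigma\zeta=(1+\sigma F)Y$ has type $(0,1)$ by~\eqref{types}. So
$e^{-2i\omega_t}Y=Y+\zeta\in L_{t\sigma/2i}$, and $\ell_+\oplus\ell_-$ lies in
the Dirac structure $e^{i\omega_t}L_{t\sigma/2i}$. The quadruple is therefore
generalized K\"ahler. Its tensor~\eqref{Q} is $tQ$, because
\[
2tQg=-QF(I+I_t)=(I_t-I)(I+I_t)=[I_t,I].\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} V.~Apostolov, B.~Pym and J.~Streets, \emph{Poisson K-stability and
the semiclassical Yau--Tian--Donaldson correspondence}, arXiv:2607.06688.

\bibitem{Cav} G.~R. Cavalcanti, \emph{Goto's generalized K\"ahler stability
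theorem}, arXiv:1206.1983.

\bibitem{Cr} M.~Crainic, \emph{Generalized complex structures and Lie brackets},
Bull. Braz. Math. Soc. \textbf{42} (2011), 559--578.

\bibitem{FM} D.~Fiorenza and M.~Manetti, \emph{Formality of Koszul brackets and
deformations of holomorphic Poisson manifolds}, Homology Homotopy Appl.
\textbf{14} (2012), 63--75.

\bibitem{GHR} S.~J. Gates, C.~M. Hull and M.~Ro\v{c}ek, \emph{Twisted multiplets
and new supersymmetric nonlinear $\sigma$-models}, Nuclear Phys. B \textbf{248}
(1984), 157--186.

\bibitem{GS} M.~Gibson and J.~Streets, \emph{Deformation classes in generalized
K\"ahler geometry}, arXiv:2005.03062.

\bibitem{Goto1} R.~Goto, \emph{Deformations of generalized complex and
generalized K\"ahler structures}, J. Differential Geom. \textbf{84} (2010),
525--560.

\bibitem{Goto2} R.~Goto, \emph{Deformations of generalized K\"ahler structures
and bihermitian structures}, arXiv:0910.1651.

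\bibitem{Branes} M.~Gualtieri, \emph{Branes on Poisson varieties}, The many
facets of geometry, Oxford Univ. Press, 2010; arXiv:0710.2719.

\bibitem{GKG} M.~Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math.
Phys. \textbf{331} (2014), 297--331.

\bibitem{Ham} M.~Gualtieri, \emph{Generalized K\"ahler metrics from Hamiltonian
deformations}, arXiv:1807.09704.

\bibitem{GMS} M.~Gualtieri, M.~Matviichuk and G.~Scott, \emph{Deformation of
Dirac structures via $L_\infty$ algebras}, Int. Math. Res. Not. (2020).

\bibitem{Hinst} N.~Hitchin, \emph{Instantons, Poisson structures and generalized
K\"ahler geometry}, Comm. Math. Phys. \textbf{265} (2006), 131--164.

\bibitem{HdP} N.~Hitchin, \emph{Bihermitian metrics on del Pezzo surfaces},
J. Symplectic Geom. \textbf{5} (2007), 1--8.

\bibitem{Hdef} N.~Hitchin, \emph{Deformations of holomorphic Poisson manifolds},
Mosc. Math. J. \textbf{12} (2012), 567--591.

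\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential
operators III}, Springer, 1985.

\bibitem{Kap} A.~Kapustin, \emph{Topological strings on noncommutative
manifolds}, Int. J. Geom. Methods Mod. Phys. \textbf{1} (2004), 49--81.

\bibitem{KNS} K.~Kodaira, L.~Nirenberg and D.~C. Spencer, \emph{On the existence
of deformations of complex analytic structures}, Ann. of Math. \textbf{68}
(1958), 450--459.

\bibitem{LSX} C.~Laurent-Gengoux, M.~Sti\'enon and P.~Xu, \emph{Holomorphic
Poisson manifolds and holomorphic Lie algebroids}, Int. Math. Res. Not. (2008);
arXiv:0707.4253.

\bibitem{Wells} R.~O. Wells, \emph{Differential analysis on complex manifolds},
3rd ed., Springer, 2008.

\end{thebibliography}

\end{document}
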